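# A rotating Higgs condensate during inflation and its signature in non-Gaussianities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A shift-symmetric coupling of the inflaton to the top quark has been proposed to break electroweak symmetry during inflation and to fix the top mass at $m^2=\lambda H/\pi$, where $\lambda$ is the induced chemical potential. That proposal rests on an interpolated static potential. We solve the coupled Higgs–top dynamics at the same loop order. The produced quarks carry weak charge, so Gauss's law forces the Higgs field to rotate. We obtain the onset of symmetry breaking in closed form for any $\lambda/H$. It proceeds by stimulated emission and survives a large positive Higgs mass squared. At large $\lambda/H$ the emission saturates at a unique stable top mass, and the condensate relaxes with a scaling dimension $0<\Delta<3$. For $\Delta<1$, in a parametrically controlled regime, we derive a squeezed bispectrum that grows as $(k_3/k_1)^{\Delta-1}$, whereas the top clock signal falls as $(k_3/k_1)^2$. Its amplitude is fixed by $\Delta$ and $\lambda/H$. Near threshold it exceeds the equilateral amplitude for a fermion of fixed mass by more than three orders of magnitude.

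## I. Introduction and summary

Particles present during inflation leave non-analytic terms in the squeezed bispectrum [1,2]. Fermions can be produced abundantly if the rolling inflaton gives them an axial chemical potential [3,4]. Hook, Huang and Racco [5] applied this to the top quark, through

$$
\mathcal L\supset\frac{\partial_\mu\phi}{\Lambda}J^\mu-\left(y\,\mathcal H Qt^c+{\rm h.c.}\right)-M^2|\mathcal H|^2-\lambda_h|\mathcal H|^4,\qquad J^\mu=Q^\dagger\bar\sigma^\mu Q+t^{c\dagger}\bar\sigma^\mu t^c .\tag{1}
$$

We write $\lambda=\dot\phi/\Lambda>0$ and $\tilde\lambda=\lambda/H$. The parameter $M^2$ is the Higgs mass squared during inflation, including the operator $(\partial\phi)^2|\mathcal H|^2$.

Reference [5] interpolated a static Higgs potential and found a minimum with top mass $m^2=\lambda H/\pi$. It predicted a clock signal of amplitude $0.69\,N_c\mathcal P_\zeta\tilde\lambda^{13/2}$, and concluded that a large positive $M^2$ removes both the minimum and the signal.

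The fermion loop is now well understood at fixed mass. Its condensate is known in closed form [4,6]. The triangle diagram has been computed [7–9], including its full shape [8,9], and the squeezed clock signal turns out to be very small. These calculations do not include the dynamics of the Higgs field, which was the central idea of [5]. What does that dynamics do?

The key is a constraint that a static potential misses. The produced quarks carry weak charge, which the Higgs field must cancel by rotating at a frequency $\omega$. This lowers the chemical potential to $\kappa=\lambda-\omega/2$ and lowers the radial Higgs mass squared by $\omega^2$. It has four consequences.

1. The symmetric phase loses stability on a curve that we obtain exactly at one loop, Eq. (10).

2. For the small $M^2$ assumed in [5], no steady state keeps $m\ll\lambda$ at large $\tilde\lambda$. The clock signal is then exponentially suppressed.

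3. A self-adjusting mass $m^2\sim\lambda H$ arises instead for positive $M^2\gg H^2$. The symmetry breaks when the gain $G$ below exceeds one, and the stable state is

$$
m^2=\frac{x\,\kappa H}{\pi},\qquad x=G+W_0(-Ge^{-G}),\qquad G=\frac{N_cy^2\kappa^2}{12\pi MH},\qquad \kappa=\lambda-\frac M2 ,\tag{2}
$$

where $W_0$ is the principal Lambert function.

4. Perturbations of this state decay as $a^{-\Delta}$. For $\Delta<1$ they dominate the squeezed shape function:

$$
S\simeq f_{\rm NL}^{\rm(slow)}\left(\frac{k_3}{k_1}\right)^{\Delta-1},\qquad \Delta=3\left(1-\frac{x}{e^x-1}\right).\tag{3}
$$

The amplitude is given in Eq. (27). Near threshold, and when vacuum fluctuations dominate the power spectrum, it becomes

$$
f_{\rm NL}^{\rm(slow)}\simeq-\frac{32I_0^2}{\Delta^2}\,N_c\mathcal P_\zeta\tilde\lambda^6,\qquad I_0>8.9 .\tag{4}
$$

Several ingredients have precedents. Linde showed that a weakly charged fermion density enhances symmetry breaking through the neutral gauge field [10]. Higgs condensation has been studied for a chemical potential assigned directly to the Higgs [11], and for one transferred by the top Yukawa coupling in a thermal plasma [12]. Gain saturation is familiar from lasers [13], and production noise is a known source of non-Gaussianity [14]. To our knowledge, the four results above are new.

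As in [5], we keep the top loop and neglect boson loops and anomalous gauge couplings. This is the leading order in $1/N_c$ at fixed $N_cy^2$. Section II derives the equations of motion and the threshold. Section III solves for the equilibrium, and Sec. IV computes the bispectrum. Both use an expansion in $1/\tilde\lambda$. Section V discusses the limits of the calculation, in particular for Standard Model couplings.

## II. Particle production and the Higgs equation

Let $\Phi(t)$ be the neutral component of $\mathcal H$, in the gauge $Z_0=0$. We label the top modes by $q=\pm k/a$, with the sign denoting helicity. Each mode is a two-level system with Hamiltonian

$$
h_q=(q-\lambda)\sigma_3+y\left({\rm Re}\,\Phi\;\sigma_1+{\rm Im}\,\Phi\;\sigma_2\right),
$$

where $\sigma_3$ is the charge $J^0$. Define $s_a=\langle\sigma_a\rangle$, $s_+=s_1+is_2$ and $J_a=N_c\int_{-\infty}^\infty q^2dq\,s_a/2\pi^2$. The equations of motion are

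$$
\begin{gathered}
\dot s_+=2i(q-\lambda)s_+-2iy\Phi s_3,\qquad \dot s_3=2y\,{\rm Im}(\Phi^*s_+),\\
\ddot\Phi+3H\dot\Phi+\left(M^2+2\lambda_h|\Phi|^2\right)\Phi+\tfrac y2J_+=0 ,
\end{gathered}\tag{5}
$$

with the Bunch–Davies condition $s_3\to-{\rm sgn}\,q$ at early times.

The Higgs number density is $n=-2\,{\rm Im}(\Phi^*\dot\Phi)$. By Eq. (5), $a^3(n-J_3/2)$ is conserved. The state is electrically neutral, so its $Z$ charge density is its weak isospin density, $-n/2+J_3/4$. Gauss's law requires this to vanish. Writing $\Phi=(v/\sqrt2)\,e^{-i\int\omega\,dt}$, we get

$$
n=v^2\omega=\tfrac12J_3 .\tag{6}
$$

Thus each top pair is accompanied by one Higgs quantum in the condensate. The constraint is independent of the gauge coupling. It also holds at late times without gauge fields, because the conserved charge redshifts away.

*Onset of symmetry breaking.* At first order in $\Phi$ we may set $s_3=-{\rm sgn}\,q$. Take $\Phi\propto e^{-i\omega t}$ and define $\nu=i(2\lambda-\omega)/H$. Then $a\Phi e^{2i\lambda t}\propto|\tau|^{-1-\nu}$ in conformal time, and the first equation in (5) integrates to

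$$
s_+(q)+s_+(-q)=-4ay\Phi\int_0^\infty d\varsigma\,\sin(2k\varsigma)\left(1+\varsigma/|\tau|\right)^{-1-\nu}.
$$

In $d$ spatial dimensions the momentum integral is proportional to $\varsigma^{-d}$. At $d=3$ it is $\int_0^\infty k^2\sin(2k\varsigma)\,dk=-1/(4\varsigma^3)$. Up to a $\nu$-independent factor that equals one at $d=3$,

$$
\frac{yJ_+}{2\Phi}=\frac{N_cy^2H^2}{4\pi^2}\int_0^\infty\frac{dr}{r^d}(1+r)^{-1-\nu}=\frac{N_cy^2H^2}{4\pi^2}\,\frac{\Gamma(1-d)\Gamma(\nu+d)}{\Gamma(\nu+1)} .\tag{7}
$$

The pole at $d=3$ is cancelled by a conformally coupled kinetic counterterm for $e^{2i\phi/\Lambda}\mathcal H$, which is proportional to $(\nu+\frac{d-1}2)(\nu+\frac{d+1}2)$. Absorbing constants into the scale $\mu_R$ leaves the self-energy

$$
\Pi(\nu)=-\frac{N_cy^2H^2}{16\pi^2}(\nu+1)(\nu+2)\left[\psi(\nu+1)+\psi(\nu+3)+2\ln\frac H{\mu_R}\right],\tag{8}
$$

where $\psi$ is the digamma function. The counterterm contains a coupling of $\partial_\mu\phi$ to the Higgs current. A rephasing of the fields absorbs any finite part of that coupling into $\Lambda$ and $M^2$, so Eq. (1) loses no generality.

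For real $\omega$ we have $\nu=2i\kappa/H$ with $\kappa=\lambda-\omega/2$. When $\kappa\gg H$,

$$
\Pi\simeq\frac{N_cy^2\kappa^2}{4\pi^2}\left(2\ln\frac{2\kappa}{\mu_R}+i\pi\right).\tag{9}
$$

The real part depends on $\mu_R$, so the negative mass term of [5] amounts to a choice of $M^2$. The imaginary part of Eq. (9) is unambiguous, and no static potential can reproduce it. It describes the stimulated process in which the inflaton background creates a Higgs quantum together with a top pair.

Homogeneous modes obey $\omega^2+3iH\omega=M^2+\Pi$, and a mode is marginal when $\omega$ is real. The threshold is therefore the curve

$$
\omega_c=\frac{{\rm Im}\,\Pi(2i\kappa/H)}{3H},\qquad \lambda=\kappa+\frac{\omega_c}2,\qquad M_c^2=\omega_c^2-{\rm Re}\,\Pi(2i\kappa/H),\tag{10}
$$

parametrized by $\kappa$. No expansion in $\lambda/H$ has been made.

For $M,\kappa\gg H$ and weak coupling, the roots lie near $\omega=\pm M$. By Eq. (9), the root near $+M$ grows at the rate $\frac32H(G-1)$, with $G$ defined in Eq. (2). The root near $-M$ decays.

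*Saturation.* Now let $m=yv/\sqrt2$ be finite. In the frame rotating with $\Phi$, the Hamiltonian is $h_q=\epsilon\sigma_3+m\sigma_1$ with $\epsilon=q-\kappa$. Assume that $\kappa\gg H$, $m\ll\kappa$ and $|\dot\kappa|\ll\kappa H$, and that $v$ varies on Hubble times.

Redshift sweeps each mode with $q>0$ through $\epsilon=0$ at the rate $\dot\epsilon=-\kappa H$. The evolution is adiabatic outside the window $|\epsilon|\lesssim\ell\equiv\max(m,\sqrt{\kappa H})$. The Landau–Zener formula [15] states that for $h=-\alpha t\,\sigma_3+m\sigma_1$, the value of $\sigma_3$ flips with probability $1-e^{-\pi m^2/\alpha}$. Each crossing therefore creates a pair with probability

$$
F=1-e^{-x},\qquad x=\frac{\pi m^2}{\kappa H}.
$$

Modes reach the crossing at the rate $\Gamma_0=N_c\kappa^3H/2\pi^2$ per unit volume. Using Eq. (6), up to relative corrections $O(\ell/\kappa)$,

$$
\dot n+3Hn=\Gamma_f\equiv\Gamma_0F(x).\tag{11}
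$$

We also need the radial force $\Sigma\equiv y^2J_1/2m$. Outside the window, $s_1=-m/\sqrt{\epsilon^2+m^2}$ for modes that have not crossed. For modes that have crossed it is $2F-1$ times this, plus a rapidly precessing term that averages out. The two regions $\ell\ll|\epsilon|\ll\kappa$ give a logarithm. The window and the renormalized region $|\epsilon|\gtrsim\kappa$ give terms of order one. With $\mu_R\sim\kappa$,

$$
\Sigma=-\frac{N_cy^2\kappa^2}{2\pi^2}\left[F\ln\frac\kappa\ell+O(1)\right].\tag{12}
$$

For $x\lesssim1$ the leading logarithm becomes more negative as $m$ grows, consistent with the first-order transition found in [6]. The interpolation of [5] has the opposite trend.

## III. Dynamical equilibrium

In a steady state, Eqs. (6) and (11) give $v^2\omega=N_c\kappa^3F/6\pi^2$. Combining this with the radial part of Eq. (5), we find

$$
\omega=\frac{N_cy^2\kappa^2}{12\pi H}\,\frac{1-e^{-x}}x,\qquad \omega^2=M^2+\lambda_hv^2+\Sigma .\tag{13}
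$$

The first equation excludes $\omega=0$, so the broken phase is never static. At $x=1$ the term $\omega^2$ scales as $\tilde\kappa^4H^2$, where $\tilde\kappa=\kappa/H$, whereas the terms kept in [5] scale as $\tilde\kappa^2H^2$.

*Small Higgs mass.* Let $M^2\lesssim N_cy^2\lambda^2$, as in [5], and take $\tilde\lambda\to\infty$ at fixed weak couplings. Suppose there were steady states with $m/\lambda\to0$. Then $\lambda_hv^2$ is negligible, and Eqs. (12) and (13) give $\omega\lesssim\sqrt{N_c}\,y\lambda$. Hence $\kappa\sim\lambda$.

The first equation in (13) now gives $x\gtrsim\sqrt{N_c}\,y\tilde\lambda$, that is, $m^2\gtrsim\sqrt{N_c}\,y\lambda^2$. This is a contradiction, so $m/\lambda$ stays bounded away from zero. The Boltzmann factor $\exp[-2\pi(\sqrt{\kappa^2+m^2}-\kappa)/H]$, which controls the clock signal, is then exponentially small in $\tilde\lambda$.

*Large Higgs mass.* Now let $H\ln\tilde\kappa\ll M<2\lambda$, with $\kappa\gg H$, $G$ of order one and $\lambda_hv^2\ll M^2$. By Eq. (12), $\Sigma=O(MH\ln\tilde\kappa)$ is small compared with $M^2$. The radial equation therefore pins the frequency at $\omega=M$.

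It follows that $x=\pi y^2n/(2M\kappa H)$, and Eq. (11) closes:

$$
\dot x=3H\left[G\left(1-e^{-x}\right)-x\right].\tag{14}
$$

At small $x$ this reproduces the growth rate obtained from Eq. (8).

The right-hand side is strictly concave, vanishes at $x=0$, and is negative at large $x$. For $G\le1$, every solution tends to zero. For $G>1$ there is exactly one positive fixed point, and it attracts every $x>0$. It obeys $(x-G)e^{x-G}=-Ge^{-G}$, which gives Eq. (2).

Linearizing about the fixed point gives $\delta x\propto a^{-\Delta}$, with

$$
\Delta=3(1-\eta),\qquad \eta\equiv\frac{d\ln F}{d\ln x}=\frac x{e^x-1}.\tag{15}
$$

The exponent rises from $0$ at threshold to $3$ at large gain. It is below one for $x<0.76$, or $G<1.43$. The condensate thus has a slow mode although $M\gg H$.

*The counter-rotating mode.* It remains to check that a small component with $\omega=-M$ does not grow. In the rotating frame it adds $\beta e^{i\Omega t}$ to $m$, with $\Omega=2M$.

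Consider one crossing, with $\epsilon=-\alpha t$ and $\alpha=\kappa H$. Let $|0\rangle$ be the incoming vacuum and $|1\rangle$ the orthogonal state. Define

$$
c_\pm(\Omega)=\int dt\,e^{-i\Omega t}\langle1|\sigma_1(t)\pm i\sigma_2(t)|0\rangle .
$$

The net absorption of counter-rotating quanta is proportional to $|c_+(\Omega)|^2-|c_-(-\Omega)|^2$. Fourier transforming the Heisenberg equations and eliminating $\sigma_3$ gives

$$
2\alpha\,\frac{dc_\pm}{d\Omega}=\pm i\Omega c_\pm-\frac{2im^2}\Omega(c_+-c_-).\tag{16}
$$

This system conserves $|c_+|^2-|c_-|^2$. It is invariant under $\Omega\to-\Omega$ and under $(c_+,c_-)\to(c_-^*,c_+^*)$.

At large $|\Omega|$, stationary phase evaluates $c_\pm$ at the time when $2\epsilon=\pm\Omega$. In common units, $(|c_+|,|c_-|)$ therefore tends to $(1,F)$ as $\Omega\to+\infty$, and to $(1-F,0)$ as $\Omega\to-\infty$.

Let $(U,V)$ be the solution on $\Omega>0$ with $|U|\to1$ and $V\to0$, so that $|U|^2-|V|^2=1$. The two symmetries imply

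$$
|c_+(\Omega)|\ge|U|-F|V|>(1-F)|V|=|c_-(-\Omega)| .
$$

The net absorption is positive for every $\Omega>0$ and every finite $x$. The fermions therefore add to the Hubble damping of this mode, and a Higgs field starting near the origin flows to Eq. (2).

## IV. Non-Gaussian signature

We work in the regime of Eq. (14) and also assume $M\ll\lambda$ and $M\ll m_Z$. Then $\kappa\simeq\lambda$, and the propagating $Z$ and radial Higgs modes are heavy. We further assume weak friction on the inflaton,

$$
A\equiv\frac{2\Gamma_f}{H\dot\phi\Lambda}=4N_cF\,\mathcal P_0\tilde\lambda^4\ll1,\qquad \mathcal P_0=\frac{H^4}{4\pi^2\dot\phi^2}.
$$

On scales near the horizon the dynamics reduces to four statements.

1. Each mode arrives in its vacuum and crosses once, within a distance $(\lambda H)^{-1/2}\ll H^{-1}$. Production is therefore a set of local, independent trials with success probability $F(x)$.

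2. The two quarks move off at the speed of light in opposite directions $\pm\hat p$. The $Z$ field that drags the condensate along changes their momenta only by a relative amount of order $M/\lambda$.

3. Gauss's law equates the local Higgs density to the local pair density, up to corrections of order $(k/am_Z)^2$. Since $\omega=M$, the local value of $x$ is proportional to this density.

4. Each pair changes the charge $J^0$ by two, so $\Box\,\delta\phi=-2\,\delta\Gamma_f/\Lambda$. The inflaton coupling contained in $M^2$ is smaller by $M/\lambda$.

Inflaton fluctuations also change $\Gamma_f$, by a relative amount $\delta\dot\phi/\dot\phi\sim\zeta$. This contributes $O(A)$ to the relative power spectrum and $O(\mathcal P_0)$ to the correlation of $\zeta$ with $\delta x/x$. Both are smaller by $1/\tilde\lambda$ than the terms (23) and (24) below.

We define the shape function by $\langle\zeta^3\rangle'=(2\pi)^4\mathcal P_\zeta^2S/(k_1k_2k_3)^2$. The retarded inflaton propagator to late times is $H^2h(z)/k^3$, where $z=-k\tau$ and $h(z)=\sin z-z\cos z$.

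*A check at fixed mass.* If $x$ is frozen, the bispectrum comes from the third cumulant $F(1-F)(1-2F)$ of a single trial. Statements 1 and 4 give

$$
S=\frac{16N_c\mathcal P_\zeta\tilde\lambda^6F(1-F)(1-2F)}{k_1k_2k_3}\int_0^\infty\frac{d\varsigma}{\varsigma^4}\prod_{i=1}^3h(k_i\varsigma).\tag{17}
$$

For $k_i=1$, with the usual early-time damping, the integral equals $\frac13+\frac14\ln3$. For a Majorana fermion ($N_c=\frac12$) this agrees in sign and normalization with the equilateral value of the large-$\tilde\lambda$ triangle diagram, Eqs. (20) and (21) of [9]. Its magnitude is at most $0.94\,N_c\mathcal P_\zeta\tilde\lambda^6$.

*Linear perturbations.* Now let $\chi=\delta x/x=\delta n/n$ fluctuate. The fractional perturbation of the production rate in the direction $\hat p$ is $\eta\chi+\xi$. The binomial noise $\xi$ obeys

$$
\langle\xi_{\mathbf k}(z,\hat p)\,\xi_{-\mathbf k}(z',\hat p')\rangle'=\frac{e^{-x}H^4}{\Gamma_fk^3}\,z^4\,\delta(z-z')\,4\pi\delta^2(\hat p-\hat p').\tag{18}
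$$

Let $\mu=\hat k\cdot\hat p$, and denote the average over $\hat p$ by a bar. Using $\Gamma_f=3Hn$ and $\zeta=-H\delta\phi/\dot\phi$, statements 2–4 become

$$
\chi(z)=3z^3\int_z^\infty\frac{dz'}{z'^4}\,\overline{\cos[\mu(z'-z)]\,(\eta\chi+\xi)(z')},\qquad \zeta_{\rm s}=A\int_0^\infty\frac{dz}{z^4}\,h(z)\,\overline{(\eta\chi+\xi)} .\tag{19}
$$

Here $\zeta_{\rm s}$ is the sourced part of $\zeta$. Introduce the operator

$$
(Kg)(z,\mu)=\int_0^z\frac{dz'}{z'}\cos[\mu(z-z')]\,\bar g(z').
$$

Iterating Eq. (19) and exchanging the order of integration gives

$$
\zeta_{\rm s}=A\int_0^\infty\frac{dz}{z^4}\,\overline{w\,\xi},\qquad \chi(z\to0)=3z^\Delta\int_0^\infty\frac{dz'}{z'^4}\,\overline{u\,\xi},\tag{20}
$$

where

$$
w=h+3\eta Kw,\qquad u=3\eta Ku,\qquad w\to\frac{z^3}\Delta,\quad u\to z^{3\eta}\quad(z\to0).\tag{21}
$$

These equations have unique solutions. Indeed, $|g|\le z^b$ implies $|Kg|\le z^b/b$, so $3\eta K$ is a contraction for $b>3\eta$. This applies to $w$ with $b=3$, and to $u-z^{3\eta}$ with $b=3\eta+2$.

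At large $z$ the averaged kernel is $\sin(z-z')/(z-z')$. Hence $\bar g=O(z^b)$ with $b>0$ implies $\overline{Kg}=O(z^{b-1}\ln z)$, and it follows that $w,u=O(z)$. The integrals

$$
I_1=\int_0^\infty\frac{dz}{z^4}\,\overline{w^2},\qquad I_2=\int_0^\infty\frac{dz}{z^4}\,\overline{wu}\tag{22}
$$

therefore converge.

Let $P_0(k)=2\pi^2\mathcal P_0/k^3$ be the vacuum spectrum. Equations (18) and (20) give

$$
\mathcal P_\zeta=(1+R)\,\mathcal P_0,\qquad R=16N_ce^{-x}(1-e^{-x})\,I_1\,\mathcal P_0\tilde\lambda^5,\tag{23}
$$

and, outside the horizon,

$$
\langle\zeta_{\mathbf k}\,\chi_{-\mathbf k}(\tau)\rangle'=12e^{-x}\tilde\lambda\,I_2\,P_0(k)\,(-k\tau)^\Delta .\tag{24}
$$

*The squeezed limit.* A long mode acts on the short modes as a homogeneous background $\chi=\varepsilon z^\Delta$, with $z=-k_1\tau$. It has two effects.

- The noise variance is proportional to $F(1-F)$, so it is multiplied by $1+(\eta-x)\varepsilon z^\Delta$.
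- The feedback coefficient is proportional to $F'(x)$, so it is multiplied by $1-x\varepsilon z^\Delta$.

The second effect shifts $w$ to $w+\varepsilon w_1$, where

$$
w_1=3\eta K\left(w_1-xz^\Delta w\right),\qquad w_1\to-\frac{3\eta x}{2\Delta^2}\,z^{3+\Delta}\quad(z\to0).\tag{25}
$$

Together they shift $I_1$ to $I_1+\varepsilon I_3$, with

$$
I_3=\int_0^\infty\frac{dz}{z^4}\,\overline{(\eta-x)z^\Delta w^2+2ww_1}.\tag{26}
$$

The bounds above give $w_1=O(z^{1+\Delta})$ at large $z$. The integrand is thus $O(z^{\Delta-2})$, and $I_3$ converges for $\Delta<1$.

The bispectrum is the product of the long-mode correlation (24) and the response $P_0(k_1)RI_3/I_1$ of the short-scale power. This yields Eq. (3), with

$$
f_{\rm NL}^{\rm(slow)}=48N_c\,e^{-2x}\left(1-e^{-x}\right)I_2I_3\,\frac{\mathcal P_\zeta\tilde\lambda^6}{(1+R)^3}.\tag{27}
$$

The remaining contributions, including the third cumulant, involve higher powers of $k_3\tau$. They are dominated by $z\sim k_1/k_3$, when the long mode crosses the horizon. The short-scale power generated that early is a fraction of order $\int_{k_1/k_3}^\infty dz/z^2=k_3/k_1$ of the total. Away from folded triangles these terms add to $S$ at order $(k_3/k_1)^0$, so Eq. (3) dominates.

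Production ceases to be local for $z\gtrsim\tilde\lambda^{1/2}$. The resulting correction to Eq. (27) is of order $\tilde\lambda^{-(1-\Delta)/2}$.

*Near threshold.* Take $\Delta\to0$ after the large-$\tilde\lambda$ limit, so that $x\simeq2\Delta/3$. Let $u_0$ be $u$ at $\eta=1$. The leading terms in Eqs. (21) and (25) fix the solutions, because the contraction bound on the remainders is uniform in $\Delta$. Hence $\Delta w\to u_0$ and $\Delta w_1\to-u_0$, and

$$
\Delta^2I_1\to I_0,\qquad \Delta I_2\to I_0,\qquad \Delta^2I_3\to-I_0,\qquad I_0\equiv\int_0^\infty\frac{dz}{z^4}\,\overline{u_0^2}.
$$

Substituting into Eq. (27) gives Eq. (4) for $R\ll1$.

To bound $I_0$, write $\bar u_0=\sum_j(-1)^je_j\,z^{2j+3}/(2j+2)!$. Equation (21) gives

$$
e_0=2,\qquad 2j\,e_j=3\sum_{l=1}^j\frac{e_{j-l}}{2l+1}.
$$

Thus $e_1=1$, all $e_j$ are positive, and $2(j+1)e_{j+1}\le(2j+1)e_j$. For $z^2\le24$ the series alternates, with decreasing terms from $j=1$ onward. Therefore $\bar u_0\ge z^3(1-z^2/24)$ in that range. Since $\overline{u_0^2}\ge\bar u_0^2$,

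$$
I_0\ge\int_0^{\sqrt{24}}z^2\left(1-\frac{z^2}{24}\right)^2dz=\frac8{105}\,24^{3/2}>8.9 .
$$

The magnitude of Eq. (4) thus exceeds $2500\,N_c\mathcal P_\zeta\tilde\lambda^6/\Delta^2$. The enhancement over Eq. (17) has a simple origin. Each pair adds a Higgs quantum, which stimulates further pairs for about $1/\Delta$ e-folds.

## V. Remarks

The relation between amplitude and frequency proposed in [5] is replaced by a relation among three observables. The slope $\Delta$ determines $x$, and hence $m^2/\lambda H$. The clock frequency is approximately $2\tilde\lambda$. These two fix the amplitude (27), with no further dependence on $y$, $M$, $\lambda_h$ or the gauge couplings. The scaling in Eq. (3) resembles quasi-single-field inflation [1], but here it requires no light scalar besides the inflaton.

The calculation has three limitations.

First, we have obtained the amplitude only for $\Delta<1$. For larger $\Delta$, Eqs. (2) and (15) still hold, but the integral (26) is dominated by early times. Very near threshold, the slow-roll drift of $\lambda$ must also satisfy $|\dot\lambda|/\lambda H\ll\Delta^2$.

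Second, the hierarchies used in Secs. III and IV can be made arbitrarily large at weak Yukawa coupling, but they are modest in the Standard Model. For $y=0.6$, the condition $G=1$ gives $M\simeq2.3H$ at $\tilde\lambda=10$ and $M\simeq15H$ at $\tilde\lambda=30$, while $m_Z$ is a few times $H$. The threshold (10) needs none of these hierarchies. Equation (27) is only indicative for such values, and a comparison with data requires the corrections at finite $\tilde\lambda$.

Third, we have neglected gluon scattering and assumed that the charged gauge bosons stay unexcited. They decouple from our equations at linear order, but a sufficiently dense medium with weak isospin can trigger $W$ condensation [16]. We have not determined where that happens here. Neither issue arises for a dark Abelian Higgs sector with $N_c$ fermion flavors, to which the same derivation applies.
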